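\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{myproof}{\noindent\textit{Proof. }}{\hfill$\Box$\medskip}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\TFNP}{\mathsf{TFNP}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cut}[1]{\langle #1\rangle}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}

\begin{document}

\title{Strategy Improvement and Recursion for Branching 2.5 Player Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a branching parity game the token can split, so that a play is a random tree. The only general bound known for these games is exponential space. We show that, if all branches have to be won, deciding value~$1$ is in $\NP\cap\coNP$, approximating the value is in $\TFNP$, and comparing it with a rational is in $\exists\reals\cap\forall\reals\subseteq\PSPACE$. The method combines a recursive qualitative algorithm with strategy improvement on neutral subgames. If universal and existential splits are mixed, then even telling value~$0$ from value~$1$ is $\PSPACE$-hard. As a by-product, max-closed semilinear constraint satisfaction is $\NP$-complete.
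\end{abstract}

\section{Introduction}
In a 2.5 player parity game, two players and chance move a token through a finite graph. Player~$0$ wins if the least priority seen infinitely often is even. A \emph{branching} game also has vertices at which the token splits into two copies, which continue independently. At a universal split Player~$0$ has to win both copies, and at an existential split one copy suffices.

Mio introduced these games, under the name meta-parity games, as the semantics of the probabilistic $\mu$-calculus with independent product~\cite{Mio}. We call a game \emph{one-sided} if all its splits are universal, and \emph{two-sided} in general. One-sided games arise as products of branching Markov decision processes, or of branching stochastic games, with deterministic parity tree automata. They ask, for example, how likely a controller can make it that every lineage of a randomly growing population of tasks meets an $\omega$-regular specification. Products with game automata are two-sided~\cite{MM,PS}.

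The values of branching games are computable, but their complexity has remained open. We address this problem with an idea of Hahn, Schewe, Turrini, and Zhang~\cite{HSTZ}. They solve games without splits by strategy improvement. When no switch is profitable, they run a recursive qualitative solver on the \emph{neutral subgame}, which consists of the moves that preserve the current value. If this finds nothing either, the strategy is optimal.

\subsection{An illustrating example}
It is convenient to measure the \emph{risk}, the probability that Player~$0$ loses. At a vertex $v$, let her choose between stopping with risk $1/2$ and moving to a random vertex $w$. From $w$, with probability $q$ the token splits universally into two tokens on $v$. Otherwise it stops with risk~$0$.

If all priorities are even, she wins by always moving to $w$. If all are odd, she needs the population to die out. The risk at $v$ is then $0$ for $q\le 1/2$, and it is $1/2$ for $q=3/4$.

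\subsection{Naive strategy iteration}
The example shows two obstacles. First, the almost sure winning region depends on the transition probabilities, so graph algorithms cannot find it.

Second, the optimality test of~\cite{HSTZ} fails. Take even priorities, $q=3/4$, and the strategy that stops. The risk is $1/2$ at $v$ and $\frac34\cdot\frac34=\frac9{16}$ at $w$. The optimal move is therefore neither profitable nor neutral.

\subsection{Solutions from the literature}
Without players, Chen, Dr\"ager, and Kiefer~\cite{CDK} solve the one-sided qualitative problem in polynomial time and the quantitative problem in $\PSPACE$. With players, comparable results cover extinction~\cite{EY15,ESY20} and reachability~\cite{ESY18,EMSY}, each of which needs a single fixed point. For extinction games, value~$1$ is in $\NP\cap\coNP$ and approximation is in $\TFNP$. Exact comparison is hard for the square-root-sum problem even without players~\cite{EY09}.

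For parity objectives with players, the only general method we know of writes a nested fixed point in the first-order theory of the reals~\cite{Mio,MM,PS}. The number of quantifier alternations grows with the number of priorities, and this gives exponential space~\cite{BKR}. The probabilistic Rabin tree theorem~\cite{NPS} handles more general automata, but no players. Recent algorithms for stochastic games~\cite{OAI,PH} concern a single token.

\subsection{Novel algorithm and results}
We show that the two obstacles are the only ones. Once the almost sure winning region is known, splits are strictly concave, and the test on neutral subgames is sound again. The region itself is found by a recursion in the style of McNaughton and Zielonka~\cite{McN,Zie}, in which a quantitative subproblem takes the place of an attractor.

\begin{theorem}\label{thm:main}
For one-sided branching parity games with rational data, the following hold.
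\begin{enumerate}
\item Player~$0$ has an optimal memoryless strategy.
\item Deciding whether a vertex has value $1$ is in $\NP\cap\coNP$.
\item Approximating the values within $2^{-j}$, with $j$ in unary, is in $\TFNP$.
\item Comparing a value with a rational is in $\exists\reals\cap\forall\reals$, and hence in $\PSPACE$.
\item If Player~$0$ has no choices, problems 2 and 3 are solvable in polynomial time. If Player~$1$ has no choices, they are solvable in quasi-polynomial time, and in polynomial time for a fixed number of priorities.
\end{enumerate}
\end{theorem}

Items 2--4 give the same complexity classes as for extinction. Games with only existential splits are covered by exchanging the players. The restriction to one kind of split cannot be dropped from items 2 and 3 unless $\NP=\PSPACE$.

\begin{theorem}\label{thm:hard}
For two-sided games, it is $\PSPACE$-hard to distinguish value $0$ from value $1$.
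\end{theorem}

The proof also settles the complexity of max-closed semilinear constraints, which Bodirsky and Mamino left open~\cite{BM} (Corollary~\ref{cor:csp}).

\subsection{Organisation of the Paper}
Section~\ref{sec:terms} fixes the terms. Section~\ref{sec:si} defines the update rules and Section~\ref{sec:alg} the algorithm. We prove correctness in Section~\ref{sec:corr}, the complexity bounds in Section~\ref{sec:compl}, and the lower bounds in Section~\ref{sec:hard}.

\section{Terms and Concepts}\label{sec:terms}

\begin{definition}
A \emph{branching parity game} $G$ has a finite set $V$ of vertices, each with a priority in $\mathbb N$. It is partitioned into:
\begin{itemize}
\item the sets $V_0$ and $V_1$ of the players, where each vertex has at least one successor;
\item random vertices, each with a distribution whose support is its set of successors;
\item $\wedge$-vertices and $\vee$-vertices, each with two successors, which may coincide;
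\item terminals, each with a risk in $[0,1]$.
\end{itemize}
The game is \emph{one-sided} if it has no $\vee$-vertices.
\end{definition}

As in~\cite{Mio}, a strategy maps each finite path that ends in a vertex of its player to a successor. Two strategies and a start vertex generate a random tree, which contains both successors of every $\wedge$- and $\vee$-vertex that it visits. Each occurrence of a terminal is lost for Player~$0$, independently, with probability equal to its risk.

The winner of the tree is the winner of the parity game on it in which Player~$0$ moves at $\vee$-vertices and Player~$1$ at $\wedge$-vertices. In a one-sided game, Player~$0$ thus has to win every branch.

We write $r(G)\in[0,1]^V$ for the vector of risks under optimal play, so the values are $1-r(G)$. The \emph{zero set} of $x\in[0,1]^V$ is $\{v\mid x_v=0\}$. The \emph{winning region} $W(G)$ is the zero set of $r(G)$. Fixing a memoryless strategy $f$ of either player yields a game $G_f$. The game $G[S\gets x]$ is obtained by turning every $v\in S$ into a terminal with risk $x_v$.

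The operator $F\colon[0,1]^V\to[0,1]^V$ of $G$ takes the minimum over the successors on $V_0$, the maximum on $V_1$, and the expectation at random vertices. At terminals it returns the risk. If the successors of a split carry $a$ and $b$, it returns $ab$ at a $\vee$-vertex, and at a $\wedge$-vertex it returns
\[
\beta(a,b)=a+b-ab .
\]

The following is Mio's fixed point theorem. Its set-theoretic assumption was removed in~\cite{GMMS}.

\begin{theorem}[\cite{Mio,GMMS}]\label{thm:mio}
Branching parity games are determined. Let $p$ be at most the priority of every non-terminal, let $P$ be the set of vertices of priority $p$, and let
\[
\Psi(x)=r\big(G[P\gets F(x)]\big).
\]
Then $r(G)$ is the least fixed point of $\Psi$ if $p$ is even, and the greatest if $p$ is odd.
\end{theorem}

We keep this meaning of $p$, $P$, and $\Psi$. By \emph{induction on priorities} we mean downward induction on $p$, starting from games that consist of terminals only.

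We use two further known results. Games without splits have optimal memoryless strategies for both players, and their almost sure winning regions can be decided in $\NP\cap\coNP$~\cite{CJH}.

Next, consider a system of equations $y_i=Q_i(y)$. Each $Q_i$ is a polynomial with non-negative rational coefficients of sum at most $1$, or a maximum of variables. In polynomial time, one can decide which coordinates of the least solution in $[0,1]^n$ are $1$~\cite{EY15} and approximate this solution within $2^{-j}$~\cite{ESY20}. The same holds with minima in place of maxima. We call both kinds \emph{one player extinction systems}.

\begin{lemma}\label{lem:basic}
Let $r=r(G)$.
\begin{enumerate}
\item[(a)] $r=F(r)$.
\item[(b)] If $G'$ has the same vertices and priorities and an operator $F'\ge F$, then $r(G')\ge r$.
\item[(c)] If $S$ is closed under successors, the risks on $S$ depend only on the part of $G$ on $S$.
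\item[(d)] $r(G[S\gets r])=r$ for every $S\subseteq V$.
\item[(e)] Let $G$ be one-sided and $\kappa\in(0,1]$. Let $G'$ differ from $G$ only in the risks of terminals, each of which is at least $\kappa$ times the old one. Then $r(G')\ge\kappa r$.
\end{enumerate}
\end{lemma}

\begin{myproof}
We use induction on priorities. Items (a)--(c) follow directly from Theorem~\ref{thm:mio}.

(d) Let $p$ be even; the odd case is dual. Put $\Psi'(x)=r(G[P\gets F(x)][S\gets r])$, and let $x'$ be its least fixed point. By induction $\Psi'(r)=r$, so $x'\le r$. Hence $y=\Psi(x')\le r$. By induction and (b),
\[
y=r\big(G[P\gets F(x')][S\gets y]\big)\le\Psi'(x')=x'.
\]
Thus $\Psi(x')\le x'$, and $r\le x'$.

(e) We have $\beta(\kappa a,\kappa b)\ge\kappa\beta(a,b)$, so $F'(\kappa x)\ge\kappa F(x)$. By induction, the map $\Psi'$ of $G'$ satisfies $\Psi'(\kappa x)\ge\kappa\Psi(x)$. If $p$ is odd, then $\kappa r\le\Psi'(\kappa r)$ gives the claim. If $p$ is even, let $x=\min(1,r(G')/\kappa)$. Then $\kappa\Psi(x)\le\Psi'(\kappa x)\le r(G')$. So $\Psi(x)\le x$, and $r\le x$.
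\end{myproof}

We refer to (d) as \emph{freezing} $S$. From here until Section~\ref{sec:hard}, all games are one-sided. By (e), $W(G)$ then depends on the risks of the terminals only through which of them are $0$. Likewise, the zero set of $F(x)$ depends only on the zero set of $x$.

\section{Strategy Improvement}\label{sec:si}

We first turn a branching game into a game with a single token.

\begin{definition}
For $Z\subseteq V$, a \emph{fork} is a $\wedge$-vertex outside $Z$ whose two successors are both outside $Z$. Let $B_Z$ be the set of forks, and put
\begin{align*}
H_Z(x)&=G[B_Z\gets F(x)][Z\gets0],\\
\Gamma_Z(x)&=r(H_Z(x)).
\end{align*}
\end{definition}

Every $\wedge$-vertex that remains in $H_Z(x)$ has a terminal of risk $0$ as a successor. We drop this successor and regard $H_Z(x)$ as a game without splits. The map $\Gamma_Z$ is monotone. By Lemma~\ref{lem:basic}(a), its fixed points satisfy $x=F(x)$ outside $Z$.

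\begin{definition}
Let $x=F(x)$ have zero set $Z$. An edge $(v,u)$ with $v\in V_0\cup V_1$ is \emph{neutral} if $x_u=x_v$. The \emph{neutral subgame} is $H_Z(x)$ without the non-neutral edges of the players. For $\sigma\in\{0,1\}$, let $U_\sigma(x)$ be the set of vertices from which Player~$\sigma$ can ensure in the neutral subgame that, almost surely, no terminal is reached and the least recurring priority has parity $\sigma$.
\end{definition}

Let $f$ be a memoryless strategy of Player~$0$, and let $x=r(G_f)$. The two update rules are those of~\cite{HSTZ}, applied to this single token game.
\begin{itemize}
\item[(R1)] If $x\ne F(x)$, switch a non-empty set of vertices $v\in V_0$ to successors $u$ with $x_u<x_v$.
\item[(R2)] If $x=F(x)$ and $U_0(x)\ne\emptyset$, replace $f$ on $U_0(x)$ by a memoryless strategy that wins almost surely there in the neutral subgame.
\end{itemize}
We call $f$ \emph{stable} if neither rule applies.

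\section{Algorithm}\label{sec:alg}

The algorithm first determines the winning region. For $Z\subseteq V$, let $t_Z$ be the greatest fixed point of $\Gamma_Z$, and let $T(Z)\supseteq Z$ be its zero set. By Theorem~\ref{thm:mio}, $t_Z$ is the risk in the game obtained from $G[Z\gets0]$ by giving the forks a new least priority that is odd. In that game, endless forking loses.

Let $G\cut Z=G[P\gets F(\one_{V\setminus Z})]$, where $\one_{V\setminus Z}$ is the indicator vector. This game has no non-terminal of priority $p$.

\begin{theorem}\label{thm:rec}
If $p$ is even, $W(G)$ is the greatest set $Z$ with
\begin{equation}\label{eq:even}
Z\subseteq W(G\cut Z).
\end{equation}
If $p$ is odd, $W(G)$ is the least set $Z$ with
\begin{equation}\label{eq:odd}
W\big(G\cut Z[Z\gets0]\big)\cup T(Z)\subseteq Z .
\end{equation}
\end{theorem}

The algorithm then starts from a memoryless strategy that wins on $W(G)$, and applies (R1) and (R2) until the strategy is stable. In~\cite{HSTZ}, such an initialisation is a heuristic. Our example shows that it is necessary here.

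\begin{theorem}\label{thm:si}
Player~$0$ has a memoryless strategy $f$ with $W(G_f)=W(G)$. From any such $f$, the rules (R1) and (R2) lead to an optimal strategy in finitely many steps.
\end{theorem}

The complexity bounds do not rest on the number of steps. They rest on the following static form of the stopping test.

\begin{theorem}\label{thm:crit}
A vector $x\in[0,1]^V$ equals $r(G)$ if, and only if, $x=F(x)$, the zero set of $x$ is $W(G)$, $U_0(x)=\emptyset$, and $x=1$ on $U_1(x)$.
\end{theorem}

\section{Correctness}\label{sec:corr}

\subsection{Correctness proof in a nutshell}
The proof has three parts.
\begin{enumerate}
\item The map $\Gamma_Z$ has at most one fixed point that is positive outside $Z$ (Lemma~\ref{lem:comp}).
\item The neutral subgame tells whether a solution of $x=F(x)$ is a fixed point of $\Gamma_Z$ (Lemma~\ref{lem:neutral}).
\item An improvement in the single token game is an improvement in the branching game (Lemma~\ref{lem:improve}).
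\end{enumerate}

\subsection{The game transformation}
The next proof adapts Krasnosel'skii's uniqueness argument for concave operators~\cite{Kra}. For processes without players, the reduction to extinction after removing the winning region goes back to~\cite{CDK}.

\begin{lemma}\label{lem:comp}
Let $x\ge\Gamma_Z(x)$ be positive outside $Z$, and let $y\le\Gamma_Z(y)$. Then $y\le x$.
\end{lemma}

\begin{myproof}
As $y$ vanishes on $Z$, there is a largest $\kappa\in(0,1]$ with $\kappa y\le x$. Suppose that $\kappa<1$. Take a fork whose successors carry $a,b>0$ in $x$ and $a',b'$ in $y$. If $a'b'>0$, then
\[
\beta(a,b)\ge\beta(\kappa a',\kappa b')>\kappa\beta(a',b').
\]
If $a'=0$, then $\beta(a,b)\ge\beta(a,\kappa b')>\kappa b'=\kappa\beta(a',b')$, because $a>0$ and $\kappa b'<1$. The case $b'=0$ is symmetric.

Hence $F(x)\ge\kappa'F(y)$ on $B_Z$ for some $\kappa'\in(\kappa,1]$. Lemma~\ref{lem:basic}(e) gives $x\ge\Gamma_Z(x)\ge\kappa'\Gamma_Z(y)\ge\kappa'y$, contrary to the choice of $\kappa$.
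\end{myproof}

\begin{corollary}\label{cor:unique}
If $Z\subseteq W(G)$, then $r(G)$ is a fixed point of $\Gamma_Z$, and $T(Z)\subseteq W(G)$. If $Z=W(G)$, then $r(G)=t_Z$, and this is the only fixed point of $\Gamma_Z$ that is positive outside $Z$.
\end{corollary}

\begin{myproof}
Freezing $Z\cup B_Z$ shows that $r(G)$ is a fixed point, so $r(G)\le t_Z$. The second statement follows from Lemma~\ref{lem:comp}.
\end{myproof}

\subsection{Correctness proof}

\begin{lemma}\label{lem:neutral}
Let $x=F(x)$ have zero set $Z$, and let $\rho=\Gamma_Z(x)$.
\begin{enumerate}
\item[(i)] If $U_0(x)=\emptyset$, then $x\le\rho$.
\item[(ii)] If $x=1$ on $U_1(x)$, then $x\ge\rho$.
\item[(iii)] If $x=\rho$, then $U_0(x)=\emptyset$ and $x=1$ on $U_1(x)$.
\end{enumerate}
\end{lemma}

\begin{myproof}
Both $x$ and $\rho$ solve the equations of $H=H_Z(x)$.

(i) Suppose that $x-\rho$ has a positive maximum, attained on the set $M$. Then $M$ contains no terminal of $H$, and $\rho<1$ on $M$. Let $f$ be an optimal memoryless strategy of Player~$0$ in $H$, and let $v\in M$.
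\begin{itemize}
\item If $v\in V_0$, then $\rho_{f(v)}=\rho_v$ and $x_{f(v)}\ge x_v$. So $f(v)\in M$, and this edge is neutral.
\item If $v\in V_1$ and $(v,u)$ is neutral, then $\rho_u\le\rho_v$. So $u\in M$.
\item At any other $v$, all successors in $H$ are in $M$.
\end{itemize}
Thus $f$ keeps the neutral subgame inside $M$. It does not win almost surely there, as $U_0(x)=\emptyset$. So some memoryless reply creates a bottom strongly connected component in $M$ with odd least priority. On this component $\rho=r(H_f)=1$, a contradiction.

(ii) Suppose that $\rho-x$ has a positive maximum, attained on $M$. Then $x<1$ on $M$, so $M$ is disjoint from $U_1(x)$. The same argument with the players exchanged yields a vertex of $M$ with $\rho=0$, a contradiction.

(iii) Suppose that $U_0(x)\ne\emptyset$, and let $f$ be a memoryless strategy that witnesses this on all of $U_0(x)$. Let $C$ be the part of $U_0(x)$ on which $x$ is largest, say $x=c$. Then $c>0$, and $C$ is closed under $f$, random moves, and neutral moves of Player~$1$.

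Let Player~$0$ follow $f$ inside $C$ and play optimally once $C$ is left. She wins almost all plays that stay in $C$. A play can leave $C$ only by a non-neutral move of Player~$1$, which leads to a vertex $u$ with $\rho_u\le x_u<c$. Hence $\rho<c$ on $C$, a contradiction.

For $U_1(x)$, argue symmetrically on the part where $x$ is smallest.
\end{myproof}

\noindent\textit{Proof of Theorem~\ref{thm:crit}. }
Let $x=F(x)$ have zero set $Z=W(G)$. By Lemma~\ref{lem:neutral}, the last two conditions are equivalent to $x=\Gamma_Z(x)$. By Corollary~\ref{cor:unique}, this is equivalent to $x=r(G)$. The first two conditions clearly hold for $r(G)$.\hfill$\Box$\medskip

\noindent\textit{Proof of Theorem~\ref{thm:rec}. }
Write $W=W(G)$. The game $G[P\gets F(r(G))]$ has risk $r(G)$, and it has the same terminals of risk $0$ as $G\cut W$. Hence $W(G\cut W)=W$.

Let $p$ be even and let $Z$ satisfy~\eqref{eq:even}. For $x=\one_{V\setminus Z}$ we get $\Psi(x)\le x$. So $r(G)\le x$, and $Z\subseteq W$.

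Let $p$ be odd. The set $W$ satisfies~\eqref{eq:odd}, by freezing and Corollary~\ref{cor:unique}. Now let $Z$ be any set that satisfies~\eqref{eq:odd}. Then $t=t_Z$ has zero set $Z$. Consider
\[
G'=G[P\gets F(t)][Z\gets0].
\]
It has the same terminals of risk $0$ as $G\cut Z[Z\gets0]$, so $W(G')=Z$.

The single token game of $G'$ for $Z$ and $t$ is $H_Z(t)$ with $P$ frozen, because $t=F(t)$ outside $Z$. So $t$ is a fixed point of the map $\Gamma_Z$ of $G'$. By Corollary~\ref{cor:unique}, $r(G')=t$. This says that $t$ is a fixed point of the map $\Psi$ of the game $G[Z\gets0]$. As $p$ is odd,
\[
t\le r(G[Z\gets0])\le r(G),
\]
and therefore $W\subseteq Z$.\hfill$\Box$\medskip

\begin{lemma}\label{lem:improve}
Let $x=r(G_f)$ have zero set $Z$. If $f'$ is obtained from $f$ by (R1) or (R2), then $r(G_{f'})\le x$ and $r(G_{f'})\ne x$. If $f$ is stable, then $x=\Gamma_Z(x)$.
\end{lemma}

\begin{myproof}
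Let $H=H_Z(x)$. Corollary~\ref{cor:unique}, applied to $G_f$, gives $x=r(H_f)\ge\Gamma_Z(x)$. If $f$ is stable, Lemma~\ref{lem:neutral}(i) gives the converse inequality.

Now let $\rho=r(H_{f'})$, and fix an optimal memoryless reply to $f'$ in $H$. In the resulting Markov chain, $x$ is a supermartingale, so it is constant on every bottom component.

Consider a non-terminal bottom component. Under (R1), it contains no switched vertex. Under (R2), it uses only neutral edges. It therefore either lies in $U_0(x)$, and is won by Player~$0$, or it contains no switched vertex. A component without switched vertices also arises against $f$, so if Player~$0$ loses it, then $x=1$ on it. The risk of every bottom component is thus at most $x$, and $\rho\le x$ follows.

Moreover, $\rho\ne x$. Under (R1), a switched vertex $v$ has $\rho_v\le x_{f'(v)}<x_v$. Under (R2), the argument for Lemma~\ref{lem:neutral}(iii) applies to $H_{f'}$.

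It remains to return to $G$. Neither rule changes $f$ on $Z$, and $Z$ is closed under successors in $G_f$. So $y=r(G_{f'})$ vanishes on $Z$ by Lemma~\ref{lem:basic}(c). Let $\Gamma'$ be the map $\Gamma_Z$ of $G_{f'}$. Then $y=\Gamma'(y)$ by Corollary~\ref{cor:unique}, and $\Gamma'(x)=\rho\le x$. Lemma~\ref{lem:comp} gives $y\le x$, and hence $y\le\Gamma'(x)=\rho$.
\end{myproof}

\noindent\textit{Proof of Theorem~\ref{thm:si}. }
By Lemma~\ref{lem:improve}, no strategy is repeated and the winning region never shrinks. Starting from $W(G_f)=W(G)$, we thus reach a stable strategy with the same winning region. It is optimal by Lemma~\ref{lem:improve} and Corollary~\ref{cor:unique}.

We show the existence of $f$ by induction on priorities. By the first paragraph, the induction hypothesis supplies optimal memoryless strategies. Write $W=W(G)$.

Let $p$ be even, and let $f_1$ be optimal in $G\cut W$. Let $f$ follow $f_1$ outside $P$, and let it move from $P$ into $W$ whenever possible. Then $G_f\cut W=(G\cut W)_{f_1}$, and this game has winning region $W$. Theorem~\ref{thm:rec} gives $W\subseteq W(G_f)$.

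Let $p$ be odd. Choose $f$ such that $Z=W(G_f)$ is maximal under inclusion. We may assume that $f$ is stable. Then $r(G_f)\le t_Z$ by Lemma~\ref{lem:improve}, so $T(Z)=Z$.

Let $f_1$ be optimal in $G\cut Z[Z\gets0]$, and let $Y$ be the winning region of this game. Define $f'$ to follow $f$ on $Z$ and $f_1$ outside $Z\cup P$, and to move from $P\setminus Z$ into $Z$ whenever possible. Then $W'=W(G_{f'})$ contains $Z$ by Lemma~\ref{lem:basic}(c). By monotonicity and Theorem~\ref{thm:rec},
\begin{align*}
Y&=W\big(G_{f'}\cut Z[Z\gets0]\big)\\
&\subseteq W\big(G_{f'}\cut{W'}[W'\gets0]\big)\subseteq W'.
\end{align*}
Maximality gives $W'=Z$. So $Z$ satisfies~\eqref{eq:odd}, and $W\subseteq Z$.\hfill$\Box$

\section{Complexity}\label{sec:compl}

\begin{lemma}\label{lem:T}
If one of the players has no choices, then $T(Z)$ can be computed, and $t_Z$ can be approximated within $2^{-j}$, in polynomial time. In general, both have certificates that can be checked in polynomial time.
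\end{lemma}

\begin{myproof}
In the first case, $H_Z(x)$ is a Markov decision process whose end components do not depend on $x$. We apply the standard quotient~\cite{CY,dA}. A maximal end component in which the controller can win almost surely becomes a terminal that is won by the controller. Any other becomes a single controller vertex that carries its exits, or a terminal that is lost by the controller if there is no exit.

This preserves the risks for all $x$ and leaves no end component, so the equations of the quotient have a unique solution. After we add the equations of the forks, the solutions correspond to the fixed points of $\Gamma_Z$. In the variables $1-x$, this is a one player extinction system with least solution $1-t_Z$.

In general, let $f$ and $g$ be memoryless strategies of Players $0$ and $1$. Let $t^f$ and $t^g$ be the vectors $t_Z$ of $G_f$ and $G_g$. Then $t^g\le t_Z\le t^f$.

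Both inequalities can be made equalities. For $f$, apply Theorem~\ref{thm:si} to the game of Section~\ref{sec:alg} whose risk is $t_Z$. For $g$, take an optimal strategy in $H_Z(t_Z)$; then $t_Z$ is a fixed point of the map $\Gamma_Z$ of $G_g$, so $t_Z\le t^g$.

The certificate is the pair $(f,g)$. For $T(Z)$, we check that $t^f$ and $t^g$ have the same zero set. For $t_Z$, we approximate both within $2^{-j-2}$ and check that the results differ by at most $2^{-j-1}$.
\end{myproof}

\begin{lemma}\label{lem:W}
Membership in $W(G)$ is in $\NP\cap\coNP$. The set $W(G)$ can be computed with quasi-polynomially many evaluations of $T$, and with polynomially many for a fixed number of priorities.
\end{lemma}

\begin{myproof}
We first show that $T$ is monotone. Let $Z\subseteq Z'$ and $t'=t_{Z'}$. Freezing $B_Z\setminus Z'$ in $H_{Z'}(t')$ gives
\[
t'=r\big(G[B_Z\gets F(t')][Z'\gets0]\big)\le\Gamma_Z(t'),
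\]
so $t'\le t_Z$. By Lemma~\ref{lem:basic}(b), $T(Z)$ also grows when the risks of terminals are lowered or vertices are turned into terminals of risk $0$.

We may assume that the priorities are $0,\dots,d$ with $d\le2|V|$. Unfolding Theorem~\ref{thm:rec} gives a hierarchical system of monotone equations over subsets of $V$:
\[
X_p=_\nu X_{p+1}\ \ (p\text{ even}),\quad X_p=_\mu X_{p+1}\cup T(X_p)\ \ (p\text{ odd}).
\]
Here $T$ is evaluated in the game determined by $X_0,\dots,X_{p-1}$, and $X_{d+1}$ is the set of terminals of risk $0$ in the last game. Such systems can be solved with quasi-polynomially many evaluations of their right-hand sides~\cite{HS}. Plain iteration needs $|V|^{O(d)}$ evaluations.

The solution is also the winning region of a parity game~\cite{BKMP}. At position $(v,i)$, the prover names a tuple of sets for which the $i$-th right-hand side contains $v$. The refuter then continues from an element of one of these sets. A memoryless winning strategy lists polynomially many tuples. It is verified by a cycle test and the certificates of Lemma~\ref{lem:T}. The same argument for the dual system certifies non-membership.
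\end{myproof}

\begin{lemma}\label{lem:mdp}
If Player~$0$ has no choices, $W(G)$ can be computed in polynomial time.
\end{lemma}

\begin{myproof}
For odd $p$, consider the strongly connected components $C$ of the graph on the non-terminals of priority at least $p$. Call $C$ \emph{dangerous} if it contains priority $p$ and $T(V\setminus C)\ne V$. This can be tested by Lemma~\ref{lem:T}. We claim that $v\in W(G)$ if, and only if, $v$ can reach neither a dangerous component nor a terminal of positive risk.

As Player~$0$ has no choices, positive risk propagates backwards along edges. Let $C$ be dangerous, and let $Z=V\setminus C$. Then $t_Z$ is positive on all of $C$. Also, every vertex of $C$ reaches, within $C$, a vertex of priority $p$ that has a successor in $C$. So $Z$ satisfies~\eqref{eq:odd} in $G[Z\gets0]$. Hence $r(G)\ge r(G[Z\gets0])>0$ on $C$.

For the converse, restrict the game to the part reachable from $v$. We show by induction on the number of non-terminals that the risk is $0$ everywhere. Let $C$ be a bottom component of the non-terminals, with least priority $p$, and consider the subgame on $C$ and the terminals.

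If $p$ is odd, then $C$ is not dangerous, and Corollary~\ref{cor:unique} gives risk $0$ on $C$. If $p$ is even, turn the vertices of priority $p$ in $C$ into terminals of risk $0$. This creates no dangerous component, so the induction hypothesis and~\eqref{eq:even} give risk $0$ on $C$. In both cases we freeze $C$ and apply the induction hypothesis.
\end{myproof}

\noindent\textit{Proof of Theorem~\ref{thm:main}. }
Item 1 is Theorem~\ref{thm:si}, and item 2 is Lemma~\ref{lem:W}. For item 3, guess and certify $W=W(G)$. Then apply Lemma~\ref{lem:T} to $t_W$, which is $r(G)$ by Corollary~\ref{cor:unique}. Item 5 follows in the same way from Lemmas~\ref{lem:T}--\ref{lem:mdp}.

For item 4, guess $W$, the neutral edges, and the sets $U_0$ and $U_1$, all with certificates, and check that $U_0=\emptyset$. Then assert the existence of a vector $x\in[0,1]^V$ with $x=F(x)$ that has zero set $W$, has exactly the guessed neutral edges, and is $1$ on $U_1$. By Theorem~\ref{thm:crit}, this describes $r(G)$ and no other vector.

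Boolean guesses and polynomial time checks can be written in the existential theory of the reals. We can now append either the desired comparison or its negation. Finally, $\exists\reals\subseteq\PSPACE$~\cite{Can}.\hfill$\Box$

\section{Two-Sided Games}\label{sec:hard}

With both kinds of splits, Lemma~\ref{lem:comp} is no longer available. We show that the operator can then be almost neutral along a whole interval, while its small deviations encode an arbitrary formula.

\subsection{Monotone circuits}
A \emph{circuit} has one real input, dyadic constants, and gates for addition, negation, minimum, and maximum. A \emph{monotone circuit} has multiplication by non-negative dyadic constants in place of negation. The following dual-rail construction resembles Berkowitz's treatment of slice functions~\cite{Ber}.

\begin{lemma}\label{lem:rail}
Given a circuit for a function $s$, one can construct in polynomial time a monotone circuit for $R(x)=x+s(x)/K$, where $K$ is a power of $2$.
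\end{lemma}

\begin{myproof}
Order the gates $g_1,\dots,g_N=s$ topologically. We compute both $g_j^\pm=2^jx\pm g_j$. This is immediate for the input and the constants. For $i<j$, adding $(2^j-2^i)x$ to $g_i^\pm$ gives $2^jx\pm g_i$.

For a negation, exchange these two functions. For a maximum, take the maximum of the two $+$ versions and the minimum of the two $-$ versions. A minimum is symmetric. For $g_j=g_i+g_{i'}$, use
\[
g_j^\pm=g_i^\pm+g_{i'}^\pm+(2^j-2^i-2^{i'})x ,
\]
where the last coefficient is non-negative. Output $g_N^+/2^N$.
\end{myproof}

Let $\sigma_k=16^{-k}$. A \emph{cell of level $k$} is an interval $[i\sigma_k,(i+1)\sigma_k]$. A point in its interior has \emph{digit $k$} true if $i$ is odd, and false otherwise. For $x\in[0,1]$, put
\[
c_k(x)=\mathrm{dist}\big(x+\tfrac32\sigma_k,\,2\sigma_k\mathbb Z\big)-\tfrac12\sigma_k .
\]
The sign of $c_k(x)$ gives digit $k$, and $|c_k(x)|$ is the distance of $x$ to the boundary of its cell. A small circuit computes $c_k$ through the folds $y\mapsto\min(y,L-y)$ for $L=2,1,\dots,2\sigma_k$.

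For a Boolean formula $\varphi$ in negation normal form, let $s_\varphi(x)=\varphi(c_1(x),\dots,c_n(x))$. Here conjunction, disjunction, and negation are read as $\min$, $\max$, and $-$. If all digits used by $\varphi$ are defined at $x$, then $s_\varphi(x)$ is positive if they satisfy $\varphi$, and negative otherwise.

A relation over $\mathbb Q$ is \emph{max-closed} if it is preserved by componentwise maxima. Bodirsky and Mamino~\cite{BM} place max-closed semilinear constraints in $\NP\cap\coNP$ when they are also translation invariant, and leave the general case open.

\begin{corollary}\label{cor:csp}
There is a finite set of max-closed semilinear relations whose constraint satisfaction problem is $\NP$-complete.
\end{corollary}

\begin{myproof}
If $s_\varphi(x)>0$, then $\varphi$ is satisfiable. If $\varphi$ is satisfiable, then $s_\varphi\ge\sigma_n/2$ at the centre of some cell of level $n$. Apply Lemma~\ref{lem:rail} to $\sigma_n/2-s_\varphi$. Then $\varphi$ is satisfiable if, and only if, $R(x)\le x$ for some $x\in[0,1]$.

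Introduce a variable for each gate, and require it to be at least the result of the gate on the variables of its inputs. Add that $x\in[0,1]$ and that $x$ is at least the output variable. By monotonicity, this system is solvable exactly if $R(x)\le x$ for some $x\in[0,1]$.

Using repeated addition and halving, the system can be written in polynomial size with the relations $u\ge a$, $u\ge a+b$, $2u\ge a$, $u\ge\min(a,b)$, $u=1$, and $u=-1$. These are preserved by minima, and negating all variables makes them max-closed. Membership in $\NP$ follows by guessing disjuncts and linear programming.
\end{myproof}

\subsection{From circuits to games}
A \emph{term} is a circuit over the operations of $F$, with nested binders $\mu$ and $\nu$ for least and greatest fixed points. It becomes a game as follows. Gates are vertices of maximal priority. A bound variable is a vertex whose only successor is the body. Its priority is even for $\mu$, odd for $\nu$, and larger than the priorities of the enclosing binders. By Theorem~\ref{thm:mio} and Lemma~\ref{lem:basic}(c,d), the risk of this game is the value of the term.

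The least solution of $u=\beta(z,u^2)$ is the gambler's ruin probability $\min(1,z/(1-z))$. This and its dual give
\begin{align*}
\up(z)&=\beta\big(z,\mu u.\,\beta(z,u^2)\big)=\min(1,2z),\\
\down(z)&=z\cdot\nu u.\,\big(z\cdot\beta(u,u)\big)=\max(0,2z-1).
\end{align*}
So $D(z)=\up(\down(z/2+3/8))$ is $2z-\frac12$, clipped to $[0,1]$.

Let $\ell$ be an affine function with non-negative coefficients and an arbitrary constant term. For $m$ polynomial in its size, $\frac12+2^{-m}(\ell-\frac12)$ is a convex combination of the arguments and a constant in $[0,1]$. Applying $D$ to it $m$ times yields $\ell$, clipped to $[0,1]$.

We encode $a\in[-M,M]$ as $\frac12+\frac a{2M}$. Terms can then simulate all gates of monotone circuits, with results clipped to $[-M,M]$.

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:hard}. }
Take a formula $Q_1a_1\dots Q_na_n\,\varphi$ with alternating quantifiers, in which $a_{n-1}$ and $a_n$ do not occur in $\varphi$. Let $\delta_k=4\sigma_k$. Consider the game that starts at $x_0=0$, and in which the owner of $Q_k$ picks $x_k\in[x_{k-1},x_{k-1}+\delta_k]$.

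The winner of the quantified formula can force the sign of $s_\varphi(x_n)$: positive for $\exists$, and negative for $\forall$. Indeed, her $k$-th interval contains the centres of two adjacent cells of level $k$ that lie in one cell of level $k-1$. She reads the earlier digits from that cell, and picks the centre whose digit her winning strategy prescribes. All later moves add up to less than $4\sigma_k/15<\sigma_k/2$, so the digits up to $k$ never change again. She makes one of the last two moves, and so fixes all digits used by $\varphi$.

Let $R_n$ be the monotone circuit of Lemma~\ref{lem:rail} for $s_\varphi$. Choose $M\ge2$, of polynomial bit size, so that no clipping occurs in it on inputs from $[0,1]$. For $Q_k=\forall$, put
\[
R_{k-1}(x)=\big(\mu w.\max(x,\min(R_k(w),x+2\delta_k))\big)-\delta_k .
\]
For $Q_k=\exists$, put
\[
R_{k-1}(x)=\nu w.\min\big(x+\delta_k,\max(R_k(w),x-\delta_k)\big).
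\]
All $R_k$ are monotone, and the term for $R_0$ has polynomial size. Let $x\in[0,1]$ and $I=[x,x+\delta_k]$.

Let $Q_k=\forall$. If $R_k(w)>w$ on all of $I$, then the body has no fixed point below or in $I$, so $R_{k-1}(x)>x$. If $R_k(w)<w$ for some $w\in I$, then the body maps $w$ to a pre-fixed point below $x+\delta_k$, so $R_{k-1}(x)<x$.

Let $Q_k=\exists$. If $R_k(w)>w$ for some $w\in I$, then the body maps $w$ to a post-fixed point above $x$, so $R_{k-1}(x)>x$. If $R_k(w)<w$ on all of $I$, then the body has no fixed point in or above $I$, so $R_{k-1}(x)<x$.

By induction, $R_0(0)$ is positive if the formula is true, and negative otherwise. Let $e\ne\frac12$ be its encoding. The term $e'=\mu z.\max(e,D(z))$ is $1$ if $e>\frac12$, and it is $e$ otherwise. Hence $\nu z.\min(e',D(z))$ is $1$ if the formula is true, and $0$ if it is false.\hfill$\Box$\medskip

The functions $\up$ and $\down$ are the strong disjunction and conjunction of \L ukasiewicz logic, applied to equal arguments. The proof therefore also gives $\PSPACE$-hardness for systems of \L ukasiewicz fixed point equations~\cite{MS}.

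\section{Discussion}
We have combined a recursion for the qualitative analysis of branching parity games with strategy improvement for their quantitative analysis. In~\cite{HSTZ}, the quantitative procedure calls the qualitative one. Here the dependence runs both ways, because the recursion needs the quantitative subproblem $T$ at every odd priority.

The approach works for one kind of split, and Theorem~\ref{thm:hard} explains why it stops there. Least fixed points were known to be $\NP$-hard for monotone functions given by arbitrary circuits~\cite{EPRY}. Lemma~\ref{lem:rail} shows that hardness persists when every single gate is monotone.

Two gaps remain. For two-sided games, we have not closed the gap between $\PSPACE$ and exponential space. For one-sided games in which only Player~$0$ has choices, we do not know whether the quasi-polynomial bound can be made polynomial. We have not implemented the algorithm.

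\end{document}
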